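\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[textwidth=16cm,textheight=22cm,centering]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator*{\osc}{osc}

\title[Symmetry and its failure for the Logarithmic Laplacian]{The optimal modulus of continuity in the Gidas--Ni--Nirenberg theorem for the Logarithmic Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the Gidas--Ni--Nirenberg theorem for the Logarithmic Laplacian holds for all nonlinearities with modulus of continuity $\omega$ if and only if $\liminf_{s\to0^+}\omega(s)/(s\log(1/s))=0$. Symmetry also holds under a one-sided log-Lipschitz condition with constant less than $4$. On the other hand, in every ball and every dimension, we construct a positive solution with a log-Lipschitz nonlinearity whose maximum points form an off-center Cantor set.
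\end{abstract}

\maketitle

\section{Introduction}

In this paper we determine how regular $f$ has to be for the nonnegative solutions of
\begin{equation}\label{pb}
\begin{cases}
L_\Delta u=f(u)&\text{in }\Omega,\\
u=0&\text{in }\R^N\setminus\Omega
\end{cases}
\end{equation}
to inherit the symmetry of $\Omega$. Here $N\ge1$ and $L_\Delta$ is the Logarithmic Laplacian, whose symbol is $2\log|\xi|$. By \cite[Theorem 1.1]{CW}, on H\"older functions with compact support it is given by
\[
L_\Delta u(x)=\int_{\R^N}\big(u(x)\chi_{B_1(x)}(y)-u(y)\big)K(x-y)\,dy+\rho_Nu(x),\qquad K(x):=\frac{c_N}{|x|^N},
\]
where $c_N=2/|\mathbb S^{N-1}|$ and $\rho_N=2\log2+\Gamma'(N/2)/\Gamma(N/2)+\Gamma'(1)$.

Pollastro and Soave \cite[Theorem 1.1]{PS} proved the counterpart for \eqref{pb} of the theorem of Gidas, Ni and Nirenberg \cite{GNN}. They consider a bounded Lipschitz set, symmetric and convex in one direction, and a locally Lipschitz $f$, and show that positive continuous solutions are symmetric and monotone. The result of Jarohs and Weth \cite[Theorem 1.1]{JW} on general kernels also applies to \eqref{pb}, once $K$ is modified at distances larger than the diameter of $\Omega$. It covers bounded nonnegative solutions and irregular sets, again for locally Lipschitz $f$. See also \cite{ZN} for a pointwise approach. Lipschitz continuity is what provides the bounded potentials used in the method of moving planes. It excludes, for instance, the nonlinearity $t\log t$, which arises in the small order limit of fractional problems \cite{HS}.

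For the Laplacian, Brock \cite{Br1,Br2} showed that a local form of symmetry survives for continuous $f$. Since nonlocal operators tend to be more rigid, one might expect full symmetry in \eqref{pb} for every continuous $f$. We show that this is false, and that the threshold is the log-Lipschitz modulus. We begin with the positive result.

\begin{theorem}\label{thm:sym}
Let $\Omega\subset\R^N$ be bounded and open, convex in the direction $e_1$ and symmetric about $\{x_1=0\}$. Let $f:\R\to\R$ be continuous, and let $u\in\HH(\Omega)\cap L^\infty(\Omega)$, $u\ge0$, $u\not\equiv0$, be a weak solution of \eqref{pb}. Set
\[
\omega_f(s):=\sup\big\{f(t')-f(t):\ 0\le t\le t'\le\|u\|_\infty,\ t'-t\le s\big\},
\]
and suppose that
\begin{equation}\label{hyp}
\text{either}\quad\limsup_{s\to0^+}\frac{\omega_f(s)}{s\log(1/s)}<4,\qquad\text{or}\quad\liminf_{s\to0^+}\frac{\omega_f(s)}{s\log(1/s)}=0.
\end{equation}
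Then $u$ is even in $x_1$, positive a.e.\ in $\Omega$, and strictly decreasing in $x_1$ in $\Omega\cap\{x_1>0\}$.
\end{theorem}

Strict monotonicity means that, for every $\lambda>0$, the function $u(2\lambda-x_1,x')-u(x)$ has positive essential infimum on each compact subset of $\Omega\cap\{x_1>\lambda\}$. The functional setting is recalled in Section \ref{sec:pre}. Condition \eqref{hyp} is one-sided, so any continuous nonincreasing function may be added to $f$. It holds for $f(t)=\theta t\log t$ whenever $\theta>-4$.

The number $4$ in \eqref{hyp} cannot be replaced by $+\infty$.

\begin{theorem}\label{thm:cex}
Let $\Omega\subset\R^N$ be a ball and let $B\subset\Omega$ be any other ball. There exist $f:\R\to\R$ with
\[
|f(t)-f(t')|\le C|t-t'|\log\frac1{|t-t'|}\qquad\text{for }0<|t-t'|\le\tfrac12,
\]
and a weak solution $u\in\HH(\Omega)\cap C(\R^N)$ of \eqref{pb}, strictly positive in $\Omega$, whose maximum points form a Cantor set contained in $B$. The function $f$ is locally Lipschitz away from one point. If the radius of $\Omega$ is small, $f$ is also nonnegative and nondecreasing.
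\end{theorem}

If $B$ lies on one side of a hyperplane through the center of $\Omega$, then $u$ is not symmetric about that hyperplane. The two theorems therefore give at once the following characterization.

\begin{corollary}
Let $\Omega$ be a ball and let $\omega:(0,\infty)\to(0,\infty)$ be nondecreasing, with $\omega(0^+)=0$. The following are equivalent.
\begin{enumerate}
\item[(i)] Whenever $|f(t)-f(t')|/\omega(|t-t'|)$ is bounded for $t\neq t'$ in bounded sets, all positive weak solutions $u\in\HH(\Omega)\cap C(\overline\Omega)$ of \eqref{pb} are radial.
\item[(ii)] $\displaystyle\liminf_{s\to0^+}\frac{\omega(s)}{s\log(1/s)}=0$.
\end{enumerate}
\end{corollary}

Thus the optimal modulus is determined, and symmetry may fail even when $f$ is locally H\"older continuous with every exponent less than one. We do not know whether the constant $4$ is optimal, since the constant produced in Theorem \ref{thm:cex} is large.

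To prove Theorem \ref{thm:sym} we first use reflections to obtain a one-sided H\"older estimate, with exponent larger than $1/2$ under the first condition in \eqref{hyp}. The way we test antisymmetric functions comes from \cite{FJ,JW,PS}. We then apply Brock's continuous Steiner symmetrization. That such a symmetrization lowers nonlocal energies at a linear rate was proved by Carrillo, Hittmeir, Volzone and Yao \cite{CHVY}, and by Delgadino and Vaughan \cite{DV} for Gagliardo seminorms. We include a proof of the variant needed here. The new point is that the one-sided estimate can replace the Lipschitz regularity of $u$ usually required by this method.

The solution in Theorem \ref{thm:cex} is built from infinitely many flat-topped bumps. The top of each bump carries a cloud of much smaller bumps, placed so as to balance the force exerted on it by all the others. Each bump is treated by a reduction of Lyapunov--Schmidt type, and the errors are passed on to ever smaller scales, as in the iteration of Nash \cite{Na}.

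Section \ref{sec:pre} fixes the notation, and Section \ref{sec:mp} contains two antisymmetric maximum principles. Theorem \ref{thm:sym} is proved in Section \ref{sec:sym}. A single bump is studied in Section \ref{sec:bump}, and Theorem \ref{thm:cex} is proved in Section \ref{sec:cex}. The shape of the clouds is constructed in Appendix \ref{app}.

\section{Functional setting and preliminaries}\label{sec:pre}

We write $\|\cdot\|_p$ for the $L^p$ norm and $v_\pm$ for the positive and negative parts. Let
\[
\E(u,v):=\frac12\iint_{|x-y|<1}(u(x)-u(y))(v(x)-v(y))K(x-y)\,dx\,dy.
\]
The space $\HH_c$ consists of the $u\in L^2(\R^N)$ with bounded support and $\E(u,u)<\infty$. For a bounded open set $\Omega$, $\HH(\Omega)$ is the subspace of those vanishing a.e.\ outside $\Omega$. The bilinear form of $L_\Delta$ on $\HH_c$ is
\begin{equation}\label{form}
\begin{split}
\E_L(u,v)={}&\frac12\iint_{|x-y|<R}(u(x)-u(y))(v(x)-v(y))K(x-y)\,dx\,dy\\
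&-\iint_{|x-y|\ge R}u(x)v(y)K(x-y)\,dx\,dy+(\rho_N-2\log R)\int uv .
\end{split}
\end{equation}
This is the usual definition when $R=1$, and it does not depend on $R>0$ because $\int_{B_R\setminus B_r}K=2\log(R/r)$. For $u\in\HH_c$ and $g\in L^2(\Omega)$, the equation $L_\Delta u=g$ in $\Omega$ means that $\E_L(u,\varphi)=\int g\varphi$ for all $\varphi\in\HH(\Omega)$.

Clearly $\E_L(v,v)\ge\E(v,v)-C_\Omega\|v\|_2^2$ on $\HH(\Omega)$. Keeping in $\E$ only the pairs where one of the values vanishes, and comparing $\{v\ne0\}$ with a ball of the same measure, we get
\begin{equation}\label{small}
\E(v,v)\ge\frac2N\log\frac{|B_1|}{|\{v\neq0\}|}\,\|v\|_2^2 .
\end{equation}

We use the following known facts. The embedding $\HH(\Omega)\hookrightarrow L^2(\Omega)$ is compact \cite[Theorem 2.1]{CdP}. If $\Omega$ is smooth, then:
\begin{itemize}
\item $C_c^\infty(\Omega)$ is dense in $\HH(\Omega)$ (\cite[Theorem 3.1]{CW}, applied to each component);
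\item a bounded solution $u\in\HH(\Omega)$ of $L_\Delta u=g\in L^\infty(\Omega)$ belongs to $C(\R^N)$ \cite[Theorem 1.1]{HLS};
\item if moreover $u\ge0$, $u\not\equiv0$ and $g\ge-Cu$, then $u>0$ in $\Omega$ \cite[Section 3.1]{PS}.
\end{itemize}

\section{Antisymmetric maximum principles without bounded potentials}\label{sec:mp}

Let $H=\{x_1>0\}$ and $\bar x=(-x_1,x')$. We call $w$ antisymmetric if $w(\bar x)=-w(x)$. For $x,y\in H$ let $J(x,y):=K(x-y)-K(x-\bar y)>0$, and set
\[
\J(w,\varphi):=\frac12\iint_{H\times H}(w(x)-w(y))(\varphi(x)-\varphi(y))J(x,y)\,dx\,dy .
\]

\begin{lemma}\label{lem:rep}
If $w\in\HH_c$ is antisymmetric, then $w\chi_H\in\HH_c$. There is $c_*=c_*(N)\in\R$ such that, for all $\varphi\in\HH_c$ vanishing outside $H$,
\begin{equation}\label{rep}
\E_L(w,\varphi)=\J(w,\varphi)+\int_H(c_*-2\log x_1)\,w\varphi .
\end{equation}
\end{lemma}

\begin{proof}
For $x,y\in H$ we have $2w(x)^2\le(w(x)-w(\bar y))^2+(w(x)-w(y))^2$ and $|x-y|\le|x-\bar y|$, whence $w\chi_H\in\HH_c$. Take $R$ in \eqref{form} so large that the second integral vanishes, and reflect the variables lying outside $H$. We obtain \eqref{rep} with $K\chi_{B_R}$ in place of $K$ in the definition of $J$, and with the weight
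\[
\rho_N-2\log R+2\int_{B_R\cap\{z_1>x_1\}}K(z)\,dz .
\]
The fraction of $\partial B_r$ contained in $\{z_1>1\}$ is $1/2+O(1/r)$. By scaling, the weight tends to $c_*-2\log x_1$ as $R\to\infty$, uniformly for bounded $x_1$, and \eqref{rep} follows.
\end{proof}

\begin{lemma}[Comparison with a power]\label{lem:comp}
For $\beta\in(0,1)$ there is $c_\beta>0$ with the following property. Let $M,\eta,S\ge0$, let $\Sigma\subset H$ be bounded and open, and let $w\in\HH_c$ be antisymmetric, with
\[
L_\Delta w=g\ \text{ in }\Sigma,\qquad w\le0\ \text{ in }H\setminus\Sigma,\qquad g\le Mw+\eta\ \text{ in }\Sigma\cap\{w>0\}.
\]
If $w\le Sx_1^\beta$ in $\{x_1\ge c_\beta e^{-M/2}\}$, then $w\le\eta+Sx_1^\beta$ in $H$.
\end{lemma}

\begin{proof}
Since $J(x,y)=O(|y|^{-N-1})$ at infinity, scaling gives $\int_HJ(x,y)|x_1^\beta-y_1^\beta|\,dy=C_\beta x_1^\beta$ with $C_\beta<\infty$. Define $c_\beta$ by $c_*-2\log c_\beta=C_\beta+1$. The function $\varphi:=(w\chi_H-\eta-S|x_1|^\beta)_+$ belongs to $\HH(\Sigma)$, and $c_*-2\log x_1\ge M+C_\beta+1$ where $\varphi>0$. As the positive part is a monotone function,
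\[
\J(w,\varphi)\ge\J(Sx_1^\beta,\varphi)\ge-C_\beta\int Sx_1^\beta\varphi\ge-C_\beta\int w\varphi .
\]
By \eqref{rep}, $\int(Mw+\eta)\varphi\ge(M+1)\int w\varphi$. Hence $\int(w-\eta)\varphi\le0$, and $\varphi=0$.
\end{proof}

\begin{lemma}[Strong maximum principle]\label{lem:smp}
Let $\Sigma\subset H$ be bounded and open, and let $w\in\HH_c$ be antisymmetric, with $w\ge0$ in $H$ and $w\not\equiv0$. Suppose that $L_\Delta w=g\ge-m(w)$ in $\Sigma$, where $m$ is nondecreasing and $m(0^+)=0$. Then $w$ has positive essential infimum on each compact subset of $\Sigma$.
\end{lemma}

\begin{proof}
Let $\zeta\in C_c^\infty(\Sigma)$ with $0\le\zeta\le1$. Write $w\chi_H-\eps\zeta=\psi-\varphi$, where $\psi$ and $\varphi$ are the positive and negative parts. Then $\varphi\in\HH(\Sigma)$, and $w\le\eps$ where $\varphi>0$. For small $\eps$ and $x\in\operatorname{supp}\zeta$ we have $\int_HJ(x,y)\psi(y)\,dy\ge c>0$, with $c$ independent of $\eps$. Thus $\J(\psi,\varphi)\le-c\int\varphi$, and \eqref{rep} gives
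\[
-m(\eps)\int\varphi\le\eps\J(\zeta,\varphi)+\J(\psi,\varphi)-\J(\varphi,\varphi)+C\eps\int\varphi\le(C'\eps-c)\int\varphi .
\]
For small $\eps$ this forces $\varphi=0$, that is, $w\ge\eps\zeta$ in $H$.
\end{proof}

\section{Symmetry below the log-Lipschitz threshold}\label{sec:sym}

In this section $\Omega\subset B_R$ is as in Theorem \ref{thm:sym}. We set $T_\lambda=\{x_1=\lambda\}$, $H_\lambda=\{x_1>\lambda\}$ and $x_\lambda=(2\lambda-x_1,x')$. Given $u$, we let
\[
w_\lambda(x):=u(x)-u(x_\lambda),\qquad\bar\lambda:=\int x_1u\Big/\int u .
\]
A pair $(\delta,\ell)$ of positive numbers is \emph{admissible} if, for both choices of the sign,
\begin{equation}\label{adm}
u(\pm s',x')-u(\pm s,x')\le\delta\qquad\text{for a.e. $(s,s',x')$ with }0<s<s'\le s+\ell .
\end{equation}

\begin{proposition}\label{prop:css}
Let $u\in\HH(\Omega)\cap L^\infty(\Omega)$, $u\ge0$, $u\not\equiv0$. Suppose that, for some $\lambda>\bar\lambda$, the set $H_\lambda\cap\{w_\lambda>0\}$ has positive measure. Then there are $c_0,C>0$ and, for all small $t>0$, functions $u^t\in\HH(\Omega)$ equimeasurable with $u$, such that
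\begin{gather}
\E_L(u^t,u^t)\le\E_L(u,u)-c_0t,\label{decr}\\
|\{|u^t-u|>2\delta\}|\le Ct(\delta^{-1}+\ell^{-1})\quad\text{for every admissible }(\delta,\ell).\label{weak}
\end{gather}
\end{proposition}

\begin{proof}
\textbf{Step 1: the symmetrization.} We recall the construction of \cite{Br1} for a finite union of intervals in $[-R,R]$, disregarding endpoints. Each component $I$ keeps its length, while its center $c_I$ moves according to $\dot c_I=-c_I$. Components that meet are merged. This evolution preserves the measure, fixes centered intervals, and moves points with speed at most $R$. It also preserves inclusions, because $I\subset I'$ means $2|c_I-c_{I'}|\le|I'|-|I|$, and $|c_I-c_{I'}|$ does not increase between mergers.

Let $u_n$ be the average of $u$ on each dyadic cube of side $2^{-n}$ contained in $\Omega$, and zero elsewhere. Then $u_n\to u$ in $L^2$. Write $v=u_n$, and define $v^t$ by evolving the superlevel sets of each $v(\cdot,x')$. The function $v^t$ is equimeasurable with $v$, vanishes outside $\Omega$, and satisfies a.e.
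\begin{equation}\label{osc}
|v^t(s,x')-v(s,x')|\le\osc_{[s-Rt,s+Rt]}v(\cdot,x').
\end{equation}

\textbf{Step 2: estimate \eqref{weak} for $v$.} Let $(\delta,\ell)$ be admissible. For large $n$, $v$ satisfies \eqref{adm} with $\ell/2$ in place of $\ell$. Fix $x'$, and split the two half-lines $\{\pm s>0\}$ into cells of length $\ell/2$. On each cell let $\tilde v$ be the running minimum of $v$, starting from the endpoint closer to the origin. Then $0\le v-\tilde v\le\delta$. Moving away from the origin, $\tilde v$ increases only between cells, and each time by at most $\delta$. Its total variation is therefore at most $C(1+\delta/\ell)$. Where the left side of \eqref{osc} exceeds $2\delta$, the variation of $\tilde v$ on $[s-Rt,s+Rt]$ exceeds $\delta$. By Chebyshev's inequality this happens on a set of length at most $Ct(\delta^{-1}+\ell^{-1})$, and we integrate in $x'$.

\textbf{Step 3: interaction energies.} For a continuous, nonnegative, radially nonincreasing kernel $\Phi$, let $\mathcal I_\Phi(v):=\iint\Phi(x-y)v(x)v(y)\,dx\,dy$. The interaction of two intervals is a nonincreasing function of the distance between their centers. By the layer cake formula, $\mathcal I_\Phi(v^t)$ is nondecreasing in $t$. We quantify this for $\Phi_0(x)=e^{-|x|^2}$. For $c,l\in[0,2R]$,
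\[
-\frac d{dc}\int_{-l}^le^{-(c-s)^2}ds=e^{-(c-l)^2}-e^{-(c+l)^2}\ge4e^{-16R^2}lc .
\]
The convolution of the characteristic functions of two centered intervals is a positive superposition of functions $\chi_{[-l,l]}$. Hence, between mergers,
\[
\frac d{dt}\int_I\int_{I'}e^{-(s-s')^2}ds'\,ds\ge c_R|I||I'|(c_I-c_{I'})^2 .
\]
Let $\int\!\cdot\,dm_t$ denote the sum over the components $I$ of $\{v^t(\cdot,x')>h\}$, with weights $|I|$, integrated in $x'$ and $h>0$. The $m_t$-average of $c_I$ is the first coordinate of the barycenter of $v^t$, which is less than $\lambda$ for small $t$ and large $n$. By the Cauchy--Schwarz inequality, for a.e.\ such $t$,
\begin{equation}\label{var}
\frac d{dt}\mathcal I_{\Phi_0}(v^t)\ge c\iint(c_I-c_{I'})^2dm_t\,dm_t\ge2c\Big(\int(c_I-\lambda)_+\,dm_t\Big)^2 .
\end{equation}
By assumption there is $\zeta\in C_c^1(\R^N)$, odd about $T_\lambda$ and nonnegative in $H_\lambda$, with $\int u\zeta>0$. We have $\int_I\zeta\le0$ if $c_I\le\lambda$, and so $\int_I\zeta\le C|I|(c_I-\lambda)_+$ in general. Thus
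\[
C\int(c_I-\lambda)_+\,dm_t\ge\int v^t\zeta\ge\int v\zeta-Ct\ge\frac12\int u\zeta
\]
for small $t$ and large $n$. By \eqref{var}, $\mathcal I_{\Phi_0}(v^t)\ge\mathcal I_{\Phi_0}(v)+ct$, with $c>0$ independent of $n$.

\textbf{Step 4: passage to the limit.} Fix a small $t$ and let $u^t$ be a weak limit in $L^2(\Omega)$ of a subsequence of $(u_n)^t$. Each $\mathcal I_\Phi$ is weakly sequentially continuous, so
\[
\mathcal I_\Phi(u^t)\ge\mathcal I_\Phi(u),\qquad\mathcal I_{\Phi_0}(u^t)\ge\mathcal I_{\Phi_0}(u)+ct .
\]
Taking for $\Phi$ an approximate identity gives $\|u^t\|_2\ge\|u\|_2=\lim\|(u_n)^t\|_2$. The convergence is therefore strong, $u^t$ is equimeasurable with $u$, and \eqref{weak} passes to the limit. Finally, fix $c'>0$ so small that $K-c'\Phi_0$ is radially decreasing, and let $\Phi_j:=\min\{K-c'\Phi_0,j\}+c'\Phi_0$ for $j\ge1$. By monotone convergence, for $\psi\in L^2(\Omega)$ the numbers $(\rho_N+\int_{B_1}\Phi_j)\|\psi\|_2^2-\mathcal I_{\Phi_j}(\psi)$ tend to $\E_L(\psi,\psi)$ if $\psi\in\HH(\Omega)$, and to $+\infty$ otherwise. This gives $u^t\in\HH(\Omega)$ and \eqref{decr}.
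\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sym}]
For $\lambda\ge0$ and $\Sigma_\lambda:=\Omega\cap H_\lambda$ we have
\[
L_\Delta w_\lambda=f(u(x))-f(u(x_\lambda))\ \text{ in }\Sigma_\lambda,\qquad w_\lambda\le0\ \text{ in }H_\lambda\setminus\Sigma_\lambda .
\]
So Lemma \ref{lem:comp} applies to $w_\lambda$, after a translation, whenever
\begin{equation}\label{lin}
\omega_f(s)\le Ms+\eta\qquad\text{for }0<s\le\|u\|_\infty .
\end{equation}
The same is true in the direction $-e_1$.

We claim that $w_\lambda\le0$ in $H_\lambda$ for all $\lambda>\bar\lambda$. If not, let $u^t$ be given by Proposition \ref{prop:css}, and let $\varphi:=u^t-u$. If $F'=f$, equimeasurability gives
\[
0=\int_\Omega\big(F(u^t)-F(u)\big)\le\int_\Omega f(u)\varphi+\int_\Omega|\varphi|\,\omega_f(|\varphi|).
\]
On the other hand, $-c_0t\ge2\int f(u)\varphi+\E_L(\varphi,\varphi)$ by \eqref{decr} and the equation. Hence
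\[
c_0t+\E(\varphi,\varphi)\le\int_\Omega\Theta(|\varphi|),\qquad\Theta(s):=C_\Omega s^2+2s\,\omega_f(s).
\]
Replacing $\varphi$ by $(|\varphi|-2\delta)_+$ does not increase $\E$. So \eqref{small} and \eqref{weak} yield, for admissible $(\delta,\ell)$,
\begin{equation}\label{main}
c_0t+\frac1{2N}\log\Big(\frac{|B_1|}{Ct(\delta^{-1}+\ell^{-1})}\Big)\int_{\{|\varphi|>4\delta\}}\varphi^2\le\int_\Omega\Theta(|\varphi|).
\end{equation}

\textbf{Case 1: the first condition in \eqref{hyp} holds.} For some $\theta\in(2,4)$ we have $\omega_f(s)\le\theta s\log(1/s)+Cs$ on $(0,\|u\|_\infty]$. Thus \eqref{lin} holds for every $M\ge0$, with $\eta=Ce^{-M/\theta}$. Fix $\beta\in(1/2,2/\theta)$. Let $S(r)$ be the least $S\ge0$ such that $w_\lambda\le S(x_1-\lambda)^\beta$ in $H_{\lambda+r}$ for all $\lambda\ge0$. Lemma \ref{lem:comp}, with $c_\beta e^{-M/2}=r$, gives
\[
S(r/2)\le S(r)+Cr^{2/\theta-\beta}\qquad\text{for }r\le c_\beta .
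\]
So $S$ is bounded, and $(\delta,c\delta^{1/\beta})$ is admissible for every $\delta>0$. By \eqref{weak} and the boundedness of $\varphi$, we have $|\{|\varphi|>s\}|\le Cts^{-1/\beta}$ for all $s>0$. Choose $p\in(1/\beta,2)$. Since $\Theta(|\varphi|)\le C|\varphi|^p$,
\[
\int_{\{|\varphi|\le4\delta\}}\Theta(|\varphi|)\le Ct\,\delta^{p-1/\beta}\le\frac{c_0t}2
\]
for a fixed small $\delta$. Where $|\varphi|>4\delta$ we have $\Theta(|\varphi|)\le C_\delta\varphi^2$, and for small $t$ this part is absorbed by the left side of \eqref{main}. We reach the contradiction $c_0t\le c_0t/2$.

\textbf{Case 2: the second condition in \eqref{hyp} holds.} Take $s_j\to0$ realizing the lower limit, and set $M=1+\omega_f(s_j)/s_j$ and $\eta=Ms_j$. Then \eqref{lin} holds by subadditivity of $\omega_f$. As $j\to\infty$, we have $\eta\to0$ and $M=o(\log(1/\eta))$. Apply Lemma \ref{lem:comp} with $\beta=3/4$ and $S=\|u\|_\infty(c_\beta e^{-M/2})^{-\beta}$. It shows that $\delta=2\eta$ and $\ell=ce^{-M/2}\eta^{4/3}$ form an admissible pair, and $\ell\ge\eta^{3/2}$ for large $j$. For $t=\eta^{7/4}$, the logarithm in \eqref{main} is at least $\frac14\log(1/\eta)-C$. Where $|\varphi|>4\delta$ we have $\Theta(|\varphi|)\le CM\varphi^2$, which is again absorbed. What remains is $c_0\eta^{7/4}\le CM\eta^2$, and this is false for large $j$.

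\smallskip
The claim is proved. Applying it in both directions and letting $\lambda\to\bar\lambda$, we see that $u$ is symmetric about $T_{\bar\lambda}$. Up to a reflection, $\bar\lambda\le0$. Let $\lambda>0$. Then $w_\lambda\not\equiv0$, since otherwise $\bar\lambda=\lambda$. Lemma \ref{lem:smp} applies to $-w_\lambda$ in $\Sigma_\lambda$, with $m$ the modulus of continuity of $f$ on $[0,\|u\|_\infty]$. This gives the strict monotonicity, and hence $u>0$ a.e.\ in $\Sigma_0$. If $\bar\lambda<0$, the reflection of $\Sigma_0$ about $T_{\bar\lambda}$ would contain a ball outside $\Omega$, where $u=0$. Therefore $\bar\lambda=0$.
\end{proof}

\section{A flat-topped profile and its perturbations}\label{sec:bump}

The basic bump solves a double obstacle problem, and we obtain it by integrating an eigenfunction of a thin annulus. A related comparison between radial and antisymmetric eigenvalues of thin annuli appears in \cite{DJ} for the fractional Laplacian.

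\begin{lemma}\label{lem:U}
Let $a\ge8$ be sufficiently large, $b:=a+1$ and $A:=\{a<|x|<b\}$. There are $\Lambda\in\R$, $\sigma>0$ and a radially nonincreasing $U\in C^{1/2}(\R^N)\cap H^1(\R^N)$, with $U=1$ in $B_a$, $0<U<1$ in $A$ and $U=0$ outside $B_b$, such that:
\begin{enumerate}
\item[(i)] the continuous function $W:=\Lambda U-L_\Delta U-\sigma$ vanishes in $A$, and is strictly radially decreasing in $B_a$ and outside $B_b$;
\item[(ii)] the solutions $v\in\HH(A)$ of $L_\Delta v=\Lambda v$ in $A$ are exactly the linear combinations of $\partial_1U,\dots,\partial_NU$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Lambda$ be the minimum of $\E_L(v,v)/\|v\|_2^2$ over antisymmetric $v\in\HH(A)$. Testing with two fixed bumps at $\pm(a+\frac12)e_1$ gives $\Lambda\le C$. Throughout this proof, constants are independent of $a$. By \eqref{rep}, replacing $v$ by $|v|\operatorname{sgn}x_1$ strictly lowers the quotient unless $v$ has one sign in $H$. So the antisymmetric eigenspace is spanned by one function $v_1$, which is positive in $A\cap H$ by Lemma \ref{lem:smp}.

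Write $\hat x=x/|x|$. The vector field $\int_{O(N)}v_1(Ox)\,O^{-1}e_1\,dO$ is equivariant, so it equals $\psi(|x|)\hat x$, with $\psi>0$ a.e.\ in $(a,b)$. Its components are eigenfunctions with eigenvalue $\Lambda$. Set $U(x):=\int_{|x|}^\infty\psi$, normalized by $U(0)=1$. Then $U\in C^{1/2}$, because $\psi\in L^2(a,b)$. The radial function $\Lambda U-L_\Delta U$ has zero gradient in $A$, and we call $\sigma$ its value there. For $x\notin\overline A$ we have $\nabla W=K*\nabla U$, so for $x\ne0$
\[
x\cdot\nabla W(x)=-\int K(x-y)\psi(|y|)\,x\cdot\hat y\,dy<0,
\]
as one sees by pairing $y$ with its reflection about $x^\perp$. This proves (i). Since $W\to-\sigma$ at infinity, $\sigma>0$.

Now let $v$ be an eigenfunction orthogonal to all $\partial_iU$. For each unit vector $e$, the odd part of $v$ about $e^\perp$ is both a multiple of $\partial_eU$ and orthogonal to it. Thus $v$ is radial. Suppose $v\ne0$. For radial $w,w'\in\HH(A)$,
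\begin{equation}\label{rad}
\sum_{i=1}^N\E_L(w\hat x_i,w'\hat x_i)-\E_L(w,w')=\iint K(x-y)(1-\hat x\cdot\hat y)w(x)w'(y)\,dx\,dy .
\end{equation}
For $w=v$ and $w'=\psi(|\cdot|)$ the left side vanishes, so $v$ changes sign. In $A$ we have $1-\hat x\cdot\hat y\le|x-y|^2/(2a^2)$ and $\int_A|x-y|^{2-N}dy\le Ca$. Hence \eqref{rad} gives $\E_L(w,w)\ge(\Lambda-C/a)\|w\|_2^2$ for radial $w$. Let $I:=\iint K(x-y)v_+(x)v_-(y)\,dx\,dy$. Testing the equation with $v_\pm$ gives $\E_L(v_\pm,v_\pm)+I=\Lambda\|v_\pm\|_2^2$, and therefore
\begin{equation}\label{Iup}
I\le\frac Ca\,\|v_+\|_2\|v_-\|_2 .
\end{equation}
For $x\in A$ and $r\in(a,b)$, the integral of $K(x-\cdot)$ over $\partial B_r$ is at least $c$, and its integral over $\partial B_r\setminus B_\delta(x)$ is at most $C_\delta$. The first bound gives $I\ge ca^{1-N}\|v_+\|_1\|v_-\|_1$. The second, with \eqref{form} for $R=\delta$, gives
\[
\Lambda\|v_\pm\|_2^2\ge\E_L(v_\pm,v_\pm)\ge(\rho_N-2\log\delta)\|v_\pm\|_2^2-C_\delta a^{1-N}\|v_\pm\|_1^2 .
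\]
Fixing $\delta$ small, we get $\|v_\pm\|_2^2\le Ca^{1-N}\|v_\pm\|_1^2$. So $I\ge c\|v_+\|_2\|v_-\|_2$, which contradicts \eqref{Iup} for large $a$.
\end{proof}

From now on $a$ is fixed. We next introduce the kernels that describe the resolvent of $L_\Delta$ at small scales. The Riesz kernel with symbol $|\xi|^{-2s}$ is
\[
I_{2s}(x)=s\gamma(s)|x|^{2s}K(x),\qquad\gamma(s)=\frac{\Gamma(N/2-s)}{4^s\Gamma(N/2)\Gamma(1+s)}=1-\rho_Ns+O(s^2),
\]
and $\int_{B_\delta}I_{2s}=\gamma(s)\delta^{2s}$. For $\tau\ge0$ set
\[
P_\tau:=\int_0^{1/8}e^{-\tau s}I_{2s}\,ds,\qquad K_\tau:=\tau^2P_\tau,\qquad L_\tau v:=\tau v-K_\tau*v .
\]
The kernel $P_\tau$ is positive, locally integrable and radially decreasing, and
\begin{equation}\label{scale}
|\nabla P_\tau(x)|\le N\frac{P_\tau(x)}{|x|},\qquad r^NP_\tau(rx)=P_{\tau-2\log r}(x)\quad(0<r\le1).
\end{equation}
The substitution $s\mapsto s/\tau$ shows that, as $\tau\to\infty$,
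\begin{equation}\label{Klim}
K_\tau\to K\ \text{ in }C^2_{\rm loc}(\R^N\setminus\{0\}),\qquad\tau-\int_{B_\delta}K_\tau\to\rho_N-2\log\delta,
\end{equation}
and that $K_\tau\le CK$ in $B_1$. For every $\delta>0$,
\begin{equation}\label{Ltau}
L_\tau v(y)=\int_{B_\delta}(v(y)-v(y+x))K_\tau(x)\,dx+\Big(\tau-\int_{B_\delta}K_\tau\Big)v(y)-\int_{\R^N\setminus B_\delta}v(y+x)K_\tau(x)\,dx .
\end{equation}
So $L_\tau v\to L_\Delta v$ locally uniformly if $v$ is H\"older continuous with compact support.

Let $D:=\{a/2\le|y|\le2b\}$, and let $\ZZ$ be the set of measurable $Z:\R^N\to[0,1]$ that equal $U$ outside $D$. Set $\Pi(t):=\min\{t_+,1\}$ and $\sigma_\tau:=\sigma+\tau-\Lambda$. Given $V\in C(D)$ and a large $\tau$, we look for $(Z,\mu)\in\ZZ\times\R^N$ with
\begin{equation}\label{loc}
Z=\Pi\Big(\frac{K_\tau*Z+V+\mu\cdot y-\sigma}{\tau-\Lambda}\Big)\qquad\text{in }D.
\end{equation}
The multiplier $\mu$ accounts for translations, and measures the force that $V$ exerts on the bump.

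\begin{proposition}\label{prop:loc}
There are $c_1,C>0$ such that the following holds for small $\eps>0$ and $\tau\ge\tau(\eps)$. For $\|V\|_{C(D)}\le2\eps$, problem \eqref{loc} has a solution $(Z,\mu)=(Z[V],\mu[V])$, depending continuously on $V$ in $L^2\times\R^N$, such that:
\begin{enumerate}
\item[(i)] $\|Z-U\|_2\le C\eps$;
\item[(ii)] $\mu[V]=0$ if $V$ is even, and
\[
\Big|(\mu[V]-\mu[V'])\int U-\int(V-V')\nabla U\Big|\le o(1)\|V-V'\|_\infty,
\]
where $o(1)\to0$ as $\eps\to0$, uniformly in $\tau$, $V$, $V'$;
\item[(iii)] $|K_\tau*Z-\sigma_\tau-W|\le C\eps$ in $B_{a/2}$;
\item[(iv)] $K_\tau*Z\le\sigma_\tau+W(0)-c_1$ in $D$, and $K_\tau*Z\le\sigma-c_1$ outside $B_{2b}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Solutions of \eqref{loc} are continuous on $D$. Put $W_Z:=\Lambda Z-L_\tau Z-\sigma+V+\mu\cdot y$. Then \eqref{loc} is equivalent to
\begin{equation}\label{obst}
W_Z\ge0\ \text{ in }D\cap\{Z>0\},\qquad W_Z\le0\ \text{ in }D\cap\{Z<1\}.
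\end{equation}
In particular $(W_Z-W_{Z'})(Z-Z')\ge0$ for any two solutions. By Lemma \ref{lem:U}, $(U,0)$ is a solution with $W_U=W$, for the datum $V_\tau:=L_\tau U-L_\Delta U$, and $V_\tau\to0$ uniformly in $D$. We call a solution \emph{$r$-close} if $1/\tau$, $\|V\|_\infty$ and $\|Z-U\|_2+|\mu|$ are all less than $r$.

\textbf{Step 1: as $r\to0$, $r$-close solutions converge to $U$ uniformly, and eventually coincide with $U$ outside any given neighborhood of $\overline A$.} The function $\phi=Z-U$ satisfies
\begin{equation}\label{diff}
(L_\tau-\Lambda)\phi+W_Z-W=o(1)\qquad\text{uniformly in }D.
\end{equation}
Let $m=\max|\phi|$. At a point where $|\phi|=m>0$, \eqref{Klim}, \eqref{Ltau} and \eqref{diff} give
\[
(\rho_N-2\log\delta-\Lambda+o(1))\,m\le C_\delta\|\phi\|_2+o(1).
\]
With $\delta$ small and fixed, this shows that $m\to0$. Next, let $\zeta$ be a Lipschitz cutoff supported in the given neighborhood and equal to $1$ near $\overline A$. Suppose that $|\phi|-m\zeta$ has a positive maximum at $y\in D$, say with $\phi(y)>0$. Then $\zeta(y)<1$ and $U(y)=0$, so $W(y)\le-c$, whereas $W_Z(y)\ge0$. Also $\phi(y)-\phi(y+x)\ge-Cm|x|$ for all $x$, so $(L_\tau-\Lambda)\phi(y)\ge-Cm$ by \eqref{Ltau}. This contradicts \eqref{diff} for small $r$. The case $\phi(y)<0$ is symmetric.

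\textbf{Step 2: linearization.} We claim that two $r$-close solutions, with the same $\tau$ and with $\int y(Z-Z')\,dy=0$, satisfy for small $r$
\begin{equation}\label{lip}
\|Z-Z'\|_2+|\mu-\mu'|\le C_0\|V-V'\|_\infty,
\end{equation}
as well as the inequality in (ii), with $o(1)\to0$ as $r\to0$.

Take any sequence of such pairs, distinct, with $r\to0$. Normalize $(Z-Z',\mu-\mu',V-V')$ to $(\phi_j,\nu_j,g_j)$ with $\|\phi_j\|_2+|\nu_j|+\|g_j\|_\infty=1$. Then
\[
(L_{\tau_j}-\Lambda)\phi_j+w_j=g_j+\nu_j\cdot y\ \text{ in }D,\qquad w_j\phi_j\ge0,
\]
where $w_j$ is the normalized difference $W_Z-W_{Z'}$. Multiplying by $\phi_j$ and using \eqref{Ltau}, we get
\[
\iint_{|x-y|<1}(\phi_j(x)-\phi_j(y))^2K_{\tau_j}(x-y)\,dx\,dy\le C .
\]
Let $k_\delta$ be the probability density proportional to $K\chi_{B_1\setminus B_\delta}$. Jensen's inequality and \eqref{Klim} give $\limsup_j\|\phi_j-k_\delta*\phi_j\|_2^2\le C/\log(1/\delta)$. Convolution with $k_\delta$ is compact on $L^2(D)$, so along a subsequence $\phi_j\to\phi$ strongly in $L^2$. We may also assume that $\nu_j\to\nu$ and $g_j\to g$ weakly$^*$. By Fatou's lemma and Step 1, $\phi\in\HH(A)$. By Step 1 and \eqref{obst}, $w_j$ eventually vanishes on each compact subset of $A$. Testing with $C_c^\infty(A)$ and using density, we find $(L_\Delta-\Lambda)\phi=g+\nu\cdot y$ in $A$. The test functions $\partial_iU$ give
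\begin{equation}\label{force}
\nu\int U=\int g\,\nabla U .
\end{equation}
If \eqref{lip} failed, we could arrange $\|g_j\|_\infty\to0$. Then $\nu=0$, and $\phi=0$ by Lemma \ref{lem:U}(ii) and $\int y\phi=0$. This contradicts the normalization. So \eqref{lip} holds, $\|g_j\|_\infty$ is bounded below, and \eqref{force} proves the second part of the claim.

\textbf{Step 3: existence.} Fix $r$ such that \eqref{lip} holds, with $C_0\ge1$. Let $4C_0\eps<r$, and let $\tau>1/r$ be so large that $\|V_\tau\|_\infty\le\eps$. For $\|V\|_\infty<3\eps$ there is at most one $r$-close solution with $\int yZ=0$. Comparing it with $(U,0)$ gives $\|Z-U\|_2+|\mu|\le4C_0\eps<r$. The set of $V$ in this ball for which it exists contains $V_\tau$, and is relatively closed by \eqref{lip}.

This set is also open. For $Y\in C(D)$, let $Z_Y\in\ZZ$ equal $\Pi(Y/(\tau-\Lambda))$ in $D$. The map
\[
(Y,\mu)\mapsto\Big(Y-K_\tau*Z_Y+\sigma-\mu\cdot y,\ \int yZ_Y\,dy\Big)
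\]
is a compact perturbation of the identity of $C(D)\times\R^N$. Its first component is a datum $V$ for which $(Z_Y,\mu)$ solves \eqref{loc}. By \eqref{lip} the map is injective near each of our solutions, so it is open there by Schauder's invariance of domain theorem. Hence the solution exists for all $\|V\|_\infty<3\eps$, and (i) holds. If $V$ is even, $(Z(-y),-\mu)$ is also such a solution, so $\mu=0$. With Step 2, this proves (ii).

\textbf{Step 4: pointwise bounds.} We have $K_\tau*U=(\tau-\Lambda)U+\sigma+W+O(\eps)$ in $\overline B_{2b}$ for large $\tau$. By Step 1, $Z-U$ is supported in $\{3a/4\le|y|\le3b/2\}$. So (i) gives (iii), and also $K_\tau*Z\le\sigma+W(2be_1)+C\eps$ on $\partial B_{2b}$. The latter bound extends outside $B_{2b}$, where $K_\tau*Z$ decreases along rays. Finally, write $K_\tau=K'+K''$ with $K''=\min\{K_\tau,K_\tau(ae_1/4)\}$. For $y\in D$,
\[
K'*Z(y)\le\int K'=K'*U(ae_1/2),\qquad K''*Z(y)\le K''*U(ae_1/2)+C\eps,
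\]
because $K''$ is uniformly bounded and $K''*U$ is radially nonincreasing. Thus $K_\tau*Z\le\sigma_\tau+W(ae_1/2)+C\eps$ in $D$. Now (iv) follows from Lemma \ref{lem:U}(i).
\end{proof}

\section{Symmetry breaking at the log-Lipschitz threshold}\label{sec:cex}

Let $\Omega$ be a ball of diameter $R$. Shrinking $B$, we assume $\overline B\subset\Omega$. Set $\tau_*:=(1-\rho_N+2\log R)_+$, which vanishes for small $R$. On $\HH(\Omega)$ the second integral in \eqref{form} vanishes, and $\tau_*+\rho_N-2\log R\ge1$. So for $z\in L^\infty(\Omega)$ the equation $L_\Delta u+\tau_*u=z$ in $\Omega$ has a unique solution $u=Gz\in\HH(\Omega)$. Testing with monotone functions of $u$ shows that $Gz\ge0$ if $z\ge0$, and that $\|Gz\|_p\le\|z\|_p$ for $2\le p\le\infty$. By the facts listed in Section \ref{sec:pre}, $Gz\in C(\R^N)$, and $Gz>0$ in $\Omega$ if $z\ge0$ and $z\not\equiv0$.

\begin{lemma}\label{lem:green}
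If $z$ is bounded and vanishes outside $B$, then $Ez:=Gz-P_{\tau_*}*z$ satisfies
\[
\|Ez\|_{L^\infty(\Omega)}+[Ez]_{C^{1/8}(B)}\le C\|z\|_{8N}.
\]
\end{lemma}

\begin{proof}
Let $u=Gz$, let $\zeta\in C_c^\infty(\Omega)$ equal $1$ in $B$, and let $\psi(x):=\int(\zeta(x)-\zeta(y))K(x-y)u(y)\,dy$ be the commutator. Then $(L_\Delta+\tau_*)(\zeta u)=z+\psi$ in $\R^N$, and so $(1-\zeta)u=-G(\psi|_\Omega)$. The product of the symbols of $P_{\tau_*}$ and $L_\Delta+\tau_*$ is $1-e^{-\tau_*/8}|\xi|^{-1/4}$. Therefore
\[
Ez=(1-\zeta)u+P_{\tau_*}*\psi+e^{-\tau_*/8}I_{1/4}*(\zeta u).
\]
The kernel defining $\psi$ is $O(|x-y|^{1-N})$, with gradient $O(|x-y|^{-N})$. By H\"older's inequality, $\|\psi\|_{C^{1/8}(\R^N)}+\sup(1+|x|)^N|\psi|\le C\|u\|_{8N}$. This bounds the first term, which vanishes in $B$. It bounds the second one in $C^{1/8}$, since $P_{\tau_*}\in L^1+H^1$. For the third, $I_{1/4}$ maps $L^{8N}(\Omega)$ into $C^{1/8}$.
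\end{proof}

Our bumps will be placed on copies of a finite set whose points all feel nearly the same potential. Its existence is proved in Appendix \ref{app}.

\begin{lemma}\label{lem:cloud}
For small $\eps>0$ there is $c_\eps>0$ such that, for all large $n$, there is a finite set $X\subset B_1$ with $\#X\ge c_\eps n^N$, with mutual distances at least $c_\eps/n$, and with
\[
\sum_{q'\in X\setminus\{q\}}K(q-q')=2n^N\log n\,(1+O(\eps))\qquad\text{for every }q\in X.
\]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:cex}]
We construct a nondecreasing log-Lipschitz function $g\ge0$ and a bounded $z\ge0$, $z\not\equiv0$, with $z=g(Gz)$. Then $u=Gz$ solves \eqref{pb} with $f(t)=g(t)-\tau_*t$.

We choose first $\eps$ small, then $n$ large, then $r_0>0$ small. The constants $C$ and those in $O(\cdot)$ do not depend on these parameters. The constants $c_\eps$, $C_\eps$ may depend on $\eps$.

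\textbf{Step 1: scales and nonlinearity.} Let $C_1-1$ be the constant in Proposition \ref{prop:loc}(iii), let $\bar p:=4C_1\eps$, and let $X$ be given by Lemma \ref{lem:cloud}. Define $\kappa$ by
\begin{equation}\label{kappa}
\bar p\,(\eps^3\kappa)^N=2n^N\log n\int U,
\end{equation}
and set, for $k\ge0$,
\[
r_k:=r_0\kappa^{-k},\qquad\tau_k:=\tau_*-2\log r_k,\qquad h_k:=2^{-k}\tau_k^2 .
\]
For small $r_0$ and all $k$ we have $\tau_k\ge\tau(\eps)$, $\frac12\le h_{k+1}/h_k\le\frac34$, and
\begin{equation}\label{close}
|K_{\tau_k}/K-1|\le\eps\qquad\text{in }\{1\le|x|\le4b\kappa\}.
\end{equation}
Define levels by $s_0:=0$ and
\[
t_k:=s_k+2^{-k}\sigma,\qquad t_k':=s_k+2^{-k}\sigma_{\tau_k},\qquad s_{k+1}:=t_k'+2^{-k}\big(W(0)+\bar p/2\big).
\]
As $W(0)>0$, we have $s_k<t_k<t_k'<s_{k+1}$. These sequences have a finite limit $t_\infty$. Let
\[
g(t):=\sum_{k\ge0}h_k\,\Pi\Big(\frac{t-t_k}{t_k'-t_k}\Big).
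\]
The slope of $g$ on $[t_k,t_k']$ is $\tau_k^2/(\tau_k-\Lambda)\le C'(k+1)$, and $t_\infty-t_k\le C'(k+1)2^{-k}$, with $C'$ depending on the parameters. Hence $0\le g'(t)\le C''\big(1+(\log\frac1{|t_\infty-t|})_+\big)$. So $g$ is log-Lipschitz, and locally Lipschitz away from $t_\infty$.

\textbf{Step 2: configurations.} Let $\alpha$ range over the finite words in the alphabet $X$, including the empty one. The length of $\alpha$ is always denoted by $k$. A \emph{configuration} is a family
\[
(Z_\alpha,p_\alpha,\xi_\alpha)\in\ZZ\times[\bar p/2,3\bar p/2]\times\overline B_{\eps^2}.
\]
Here $Z_\alpha$ is the shape of a bump, while $p_\alpha$ and $\xi_\alpha$ fix the density and the position of the cloud on its top. With the weak $L^2$ topology on $\ZZ$ and the product topology, the configurations form a compact, convex, metrizable set.

Let $x_\emptyset$ be the center of $B$. For $q\in X$ set
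\[
y_{\alpha q}:=\xi_\alpha+\eps^3(\bar p/p_\alpha)^{1/N}q,\qquad x_{\alpha q}:=x_\alpha+r_ky_{\alpha q},\qquad B_\alpha:=B_{2br_k}(x_\alpha).
\]
For fixed $\alpha$, the points $\kappa y_{\alpha q}$ are at mutual distance at least $d:=c_\eps(\log n)^{1/N}$. So for large $n$ the balls $\overline B_{\alpha q}$ are disjoint and contained in $x_\alpha+r_kB_{3\eps^3}(\xi_\alpha)$. Define
\[
z_\alpha(x):=h_kZ_\alpha\Big(\frac{x-x_\alpha}{r_k}\Big),\qquad z:=\sum_\alpha z_\alpha,\qquad u:=Gz .
\]
Then $0\le z\le4\tau_0^2$ and $\|z\|_{8N}\le C\tau_0^2r_0^{1/8}$. By Lemma \ref{lem:green}, $Ez$ is as small as we wish for small $r_0$, uniformly over all configurations.

Let $\nu_\alpha(y):=h_k^{-1}\sum_{\alpha'}z_{\alpha'}(x_\alpha+r_ky)$, the sum being over the words $\alpha'$ that strictly extend $\alpha$. This function is supported in $B_{3\eps^3}(\xi_\alpha)$. Its mass $m_\alpha:=\int\nu_\alpha$ is comparable to $\#X\,\kappa^{-N}$, so
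\begin{equation}\label{mass}
\frac{c_\eps}{\log n}\le m_\alpha\le\frac{C_\eps}{\log n}\le\eps^2 .
\end{equation}
Define the remainder $R_\alpha$ on $\overline B_{2b}$ by
\begin{equation}\label{split}
u(x_\alpha+r_ky)=s_k+2^{-k}\big(K_{\tau_k}*(Z_\alpha+\nu_\alpha)(y)+R_\alpha(y)\big).
\end{equation}
By \eqref{scale}, $R_\emptyset(y)=Ez(x_\emptyset+r_0y)$, and
\begin{equation}\label{children}
K_{\tau_k}*\nu_\alpha=\frac12\sum_{q\in X}Q_{\alpha q},\qquad Q_{\alpha q}(y):=\big[K_{\tau_{k+1}}*(Z_{\alpha q}+\nu_{\alpha q})\big]\big(\kappa(y-y_{\alpha q})\big).
\end{equation}
Comparing \eqref{split} for $\alpha$ and $\alpha q$, and writing $y'=y_{\alpha q}+y/\kappa$, we find
\begin{equation}\label{rec}
R_{\alpha q}(y)=2\big(K_{\tau_k}*Z_\alpha(y')+R_\alpha(y')-\sigma_{\tau_k}-W(0)\big)-\bar p+\sum_{q'\ne q}Q_{\alpha q'}(y').
\end{equation}
Since $Z_\alpha=1$ in $B_{a/2}$, we have $|\nabla(K_{\tau_k}*Z_\alpha)|\le C$ in $B_{a/4}$. By \eqref{scale}, \eqref{close} and the separation of the centers, the $y$-gradient of the last sum is at most $Cd^{-N-1}$. So the $C^{1/8}$ seminorms on $\overline B_{2b}$ satisfy
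\[
[R_{\alpha q}]\le2\kappa^{-1/8}[R_\alpha]+C\kappa^{-1}+Cd^{-N-1}.
\]
By induction, $[R_\alpha]\le C_\eps(\log n)^{-1-1/N}$ for all $\alpha$. In view of \eqref{mass}, for large $n$ every configuration satisfies
\begin{equation}\label{oscR}
\osc_{\overline B_{2b}}R_\alpha\le\eps^3m_\alpha\qquad\text{for all }\alpha.
\end{equation}
This is the key inequality. It says that the force on a bump coming from outside is much smaller than the force its own cloud can exert.

\textbf{Step 3: a fixed point.} Let $v_\alpha$ be the point of $[-\eps,\eps]$ closest to $R_\alpha(0)$, and set
\[
V_\alpha:=v_\alpha+R_\alpha-R_\alpha(0)+K_{\tau_k}*\nu_\alpha\qquad\text{in }D .
\]
By \eqref{mass} and \eqref{oscR}, $\|V_\alpha\|_\infty\le2\eps$. Using Proposition \ref{prop:loc} with $\tau=\tau_k$, define a new family by
\[
\tilde Z_\alpha:=Z[V_\alpha],\qquad\tilde p_\alpha:=\bar p-2\big(K_{\tau_k}*\tilde Z_\alpha(0)+v_\alpha-\sigma_{\tau_k}-W(0)\big),
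\]
with $\tilde\xi_\alpha$ the point of $\overline B_{\eps^2}$ closest to $\xi_\alpha+\mu[V_\alpha]$. It is a configuration, because $|\tilde p_\alpha-\bar p|\le2C_1\eps=\bar p/2$.

This map is continuous. Indeed, along a convergent sequence of configurations, the functions $z$, $Z_\alpha$, $\nu_\alpha$ are bounded and converge weakly$^*$. The functions $u|_B$, $K_{\tau_k}*Z_\alpha$, $K_{\tau_k}*\nu_\alpha$ are then equicontinuous, by Lemma \ref{lem:green} and the local integrability of the kernels, so each $V_\alpha$ converges uniformly. The Schauder--Tychonoff theorem gives a fixed point, which we consider from now on.

\textbf{Step 4: $\mu[V_\alpha]=0$ for all $\alpha$.} The function $V':=v_\alpha+m_\alpha K_{\tau_k}$ is even, with $\|V'\|_{C(D)}\le2\eps$. Taylor's formula and \eqref{oscR} give
\[
V_\alpha-V'=-m_\alpha\,\xi_\alpha\cdot\nabla K_{\tau_k}+O(\eps^3m_\alpha)\qquad\text{in }D.
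\]
By Proposition \ref{prop:loc}(ii),
\[
\mu[V_\alpha]\int U=-\frac{m_\alpha}N\Big(\int\nabla K_{\tau_k}\cdot\nabla U\Big)\xi_\alpha+m_\alpha\,o(\eps^2)\qquad\text{as }\eps\to0,
\]
uniformly in $\alpha$. The integral in parentheses is close to $\int\nabla K\cdot\nabla U>0$. Thus $\mu[V_\alpha]\cdot\xi_\alpha<0$ if $|\xi_\alpha|=\eps^2$. But $\tilde\xi_\alpha=\xi_\alpha$ means that either $\mu[V_\alpha]=0$, or $|\xi_\alpha|=\eps^2$ and $\mu[V_\alpha]$ is a positive multiple of $\xi_\alpha$. Only the first alternative is possible.

\textbf{Step 5: $v_\alpha=R_\alpha(0)$ for all $\alpha$.} This holds for the empty word, since $Ez$ is small. Assume it for $\alpha$. By Proposition \ref{prop:loc}(i) and \eqref{mass}, $\int(Z_{\alpha q'}+\nu_{\alpha q'})=(1+O(\eps))\int U$. We may assume $d\ge b/\eps$. Then \eqref{close}, Lemma \ref{lem:cloud} and \eqref{kappa} give
\begin{equation}\label{sib}
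\sum_{q'\ne q}Q_{\alpha q'}(y_{\alpha q})=(1+O(\eps))\Big(\int U\Big)\sum_{q'\ne q}K\big(\kappa(y_{\alpha q}-y_{\alpha q'})\big)=(1+O(\eps))\,p_\alpha .
\end{equation}
Since $|y_{\alpha q}|\le2\eps^2$ and $\tilde p_\alpha=p_\alpha$, the first term in \eqref{rec} at $y=0$ equals $\bar p-p_\alpha+O(\eps^2)$. As $p_\alpha=O(\eps)$, we conclude that $|R_{\alpha q}(0)|\le C\eps^2\le\eps$, which completes the induction.

By Steps 4 and 5 and \eqref{split}, equation \eqref{loc} now reads
\begin{equation}\label{eqD}
Z_\alpha(y)=\Pi\Big(\frac{u(x_\alpha+r_ky)-t_k}{t_k'-t_k}\Big)\qquad\text{for }y\in D.
\end{equation}

\textbf{Step 6: $z=g(u)$ a.e.\ in $\Omega$.} In $\Omega\setminus B_\emptyset$, Proposition \ref{prop:loc}(iv), \eqref{mass} and the smallness of $Ez$ give $u\le\sigma-c_1+C\eps<t_0$. So $g(u)=0=z$ a.e.\ there. Since $|R_\alpha|\le2\eps$, \eqref{split} shows that, for $k\ge1$,
\begin{equation}\label{lower}
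u\ge s_k-2^{1-k}\eps>t_{k-1}'\qquad\text{in }B_\alpha .
\end{equation}
Let $x=x_\alpha+r_ky\in B_\alpha\setminus\bigcup_qB_{\alpha q}$. For a.e.\ such $x$ we have $z(x)=\sum_{j<k}h_j+h_kZ_\alpha(y)$. By \eqref{lower}, it suffices to prove that $u(x)<t_{k+1}$ and that the identity in \eqref{eqD} holds at $y$.

If $y\in D$, the identity is known, and Proposition \ref{prop:loc}(iv) gives
\[
u(x)\le t_k'+2^{-k}(W(0)-c_1+2\eps)<t_{k+1}.
\]
If $|y|<a/2$, Proposition \ref{prop:loc}(iii) gives $u(x)\ge t_k'+2^{-k}(W(ae_1/2)-C\eps)>t_k'$, so both sides of the identity equal $1$. For the upper bound, let $y_{\alpha q}$ be a center closest to $y$. As $x\notin B_{\alpha q}$, Proposition \ref{prop:loc}(iv) and \eqref{mass} give $Q_{\alpha q}(y)\le\sigma-c_1+C\eps$. For $q'\ne q$ we have $|y-y_{\alpha q'}|\ge\frac12|y_{\alpha q}-y_{\alpha q'}|$, so $\sum_{q'\ne q}Q_{\alpha q'}(y)\le C\eps$ by \eqref{close} and \eqref{sib}. By \eqref{split} and \eqref{children},
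\[
u(x)\le t_k'+2^{-k}\Big(W(0)+\frac{\sigma-c_1}2+C\eps\Big)<t_k'+2^{-k}\Big(W(0)+\frac{\bar p+\sigma}2\Big)=t_{k+1}.
\]

The remaining points are those lying in infinitely many balls $B_\alpha$. They form a Cantor set $\mathcal C\subset B$, which has measure zero because $\#X\,\kappa^{-N}<1$. Hence $z=g(u)$ a.e., and $u$ is a continuous, strictly positive solution of \eqref{pb}. We have shown that $u<t_\infty$ outside $\mathcal C$. By \eqref{lower} and continuity, $u=t_\infty$ on $\mathcal C$.
\end{proof}

\appendix
\section{Almost equipotential finite sets}\label{app}

A lattice in the ball would not do, because points near the boundary feel only half of the potential. We compensate by increasing the density near $\partial B_1$.

\begin{proof}[Proof of Lemma \ref{lem:cloud}]
The function $\vartheta(s):=(1-s)^{-1/2}$ satisfies
\begin{equation}\label{abel}
\frac12\int_0^s\vartheta(t)\,dt+(1-s)\vartheta(s)=1\qquad\text{for }0\le s<1.
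\end{equation}
Choose $0=s_0<\dots<s_m=1-\eps^2$ such that $\vartheta$ varies by at most $\eps$ on each $[s_j,s_{j+1}]$. Let
\[
S_j:=\{n^{-s_{j+1}}+n^{-1}\le1-|x|\le n^{-s_j}\},\qquad X:=\bigcup_{j=0}^{m-1}S_j\cap\big(n^{-1}\vartheta(s_j)^{-1/N}\mathbb Z^N\big).
\]
The bounds on the cardinality and on the distances are clear. Fix $q\in X$, write $1-|q|=n^{-s}$, and for $0<t<1$ let
\[
\varrho(t):=\frac{\#(X\cap B_{n^{-t}}(q))}{n^N|B_{n^{-t}}|}\le C_\eps .
\]
Since $Nc_N|B_1|=2$,
\[
\sum_{q'\ne q}K(q-q')=Nc_N\int_0^\infty\frac{\#(X\cap B_r(q))-1}{r^{N+1}}\,dr=2n^N\log n\,\Big(\int_0^1\varrho(t)\,dt+o(1)\Big).
\]
Here and below $o(1)\to0$ as $n\to\infty$, uniformly in $q$.

Discard the $t$ within distance $(\log n)^{-1/2}$ of one of $s_0,\dots,s_m,s,1$. They contribute $o(1)$ to the integral. For the other $t$, the radius $n^{-t}$ is much larger than the lattice spacings. Each set $S_j\cap B_{n^{-t}}(q)$ is a difference of two convex sets, so $\varrho(t)$ equals, up to $o(1)$, the average of $\sum_j\vartheta(s_j)\chi_{S_j}$ over $B_{n^{-t}}(q)$.

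If $t<s$ and $s_j<t<s_{j+1}$, a fraction $\frac12+o(1)$ of this ball lies in $S_j$, and a fraction $\frac12+o(1)$ lies outside $B_1$. Thus $\varrho(t)=\frac12\vartheta(t)+O(\eps)$. If $t>s$, the ball meets only shells with $\vartheta(s_j)=\vartheta(s)+O(\eps)$, so $\varrho(t)\le\vartheta(s)+O(\eps)$. When $s\le1-2\eps^2$ these shells cover all but a fraction $o(1)$ of the ball, and $\varrho(t)=\vartheta(s)+O(\eps)$. When $s>1-2\eps^2$, both $\int_s^1\varrho$ and $(1-s)\vartheta(s)$ are $O(\eps)$. In either case, \eqref{abel} gives $\int_0^1\varrho=1+O(\eps)$.
\end{proof}

\end{document}
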